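# Transmission through disordered metamaterial stacks of arbitrary length and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the transmission length $l_N$ of a random stack of $N$ alternating right- and left-handed layers. For any wavelength, disorder and absorption, $1/l_N$ has an exact spectral representation, whose lowest truncation is the weak scattering approximation. At small wavenumber $k$ we prove a formula with relative error $O(k^{1/3})$. The error is uniform in $N$, in the thickness disorder and in the losses, and the refractive-index disorder need not be weak. With index disorder alone, the ballistic and localized regimes are separated by a plateau on which the typical transmission amplitude is $2k/\sqrt3$. Disorder and absorption do not add. The attenuation length is a ratio of Bessel functions, and with equal electric and magnetic losses it grows successively as $\lambda^8$, $\lambda^0$, $\lambda^{4/3}$ and $\lambda$.

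## I. Introduction

In a stack of alternating right- and left-handed layers (an M-stack), the phase gained in one layer is almost cancelled in the next. This strongly suppresses Anderson localization of long waves [1]. Localization lengths then become so large that the finite size of a sample, and even minute losses, control what is observed.

Asatryan *et al.* [2] described finite M-stacks by a weak scattering approximation (WSA), which joins the ballistic and localized regimes through a single crossover length. They found that it fails at long waves when only the refractive index is random. For absorbing stacks they used the familiar rule [3] that the inverse lengths due to disorder and absorption add. Reference [4] reviews this work.

Later progress mostly concerns infinite samples. Torres-Herrera, Izrailev and Makarov [5] derived the law $l\propto\lambda^8$ for weak disorder without loss, and showed how thickness disorder removes it. Schulz-Baldes [6] gave rigorous expansions of Lyapunov exponents for matrices near the identity, and Dorsch and Schulz-Baldes [7] treated random maps of the disk. Comtet *et al.* [8] solved the continuum limit of such products of real matrices in terms of Airy, Bessel, elliptic and hypergeometric functions. None of these works gives the transmission length of a finite, absorbing M-stack in the region where the WSA fails.

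Here we obtain this quantity with an error bound that is uniform over all regimes. We use moments of the reflection amplitude, as in Refs. [9,10]. Their natural norm is dual to that of the Dirichlet space, where adjoints of Möbius maps are known [11]. The spectral argument of Sec. III A follows the pattern used for reversible Markov chains [12].

Section II defines the model. Section III states and proves the two theorems, and Sec. IV evaluates them in limiting regimes. Two estimates are derived in the Appendices.

## II. Model

### A. Mixed stacks

Lengths are measured in mean layer thicknesses, $k=2\pi/\lambda$, and incidence is normal. A right-handed layer has bounded random thickness $d$, permittivity $\hat\varepsilon$ and permeability $\hat\mu$, with $\mathrm{Im}\,\hat\varepsilon,\mathrm{Im}\,\hat\mu\ge0$. A left-handed layer is distributed as $(d,-\hat\varepsilon^*,-\hat\mu^*)$. All layers are independent and the stack lies in vacuum. This is the symmetric model of Ref. [2].

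### B. Transmission length

With $T_N$ the transmission amplitude, we define

$$\Lambda_N=\frac N{l_N}=-\langle\ln|T_N|\rangle,\qquad l=\lim_{N\to\infty}l_N .$$

In the presence of loss, $l$ is the attenuation length.

Put $a=kd\hat\varepsilon$ and $b=kd\hat\mu$. By Maxwell's equations, adding a layer at the front changes the reflection amplitude $R$ and $f=-\ln|T|$ by the time-one flow of

$$\dot R=\tfrac i2\left[a(1+R)^2-b(1-R)^2\right],\qquad \dot f=\tfrac12\mathrm{Im}\left[a(1+R)+b(1-R)\right].\tag1$$

In terms of the amplitudes $r,t$ of that layer,

$$R\to r+\frac{t^2R}{1-rR},\qquad f\to f-\ln|t|+\ln|1-rR|.\tag2$$

The map of $R$ sends the unit disk injectively into itself. Reversing the handedness conjugates $r$ and $t$.

## III. Analytical studies

### A. Exact representation

Let $\mathcal H$ be the real Hilbert space of complex sequences $x_1,x_2,\dots$ with

$$(x,y)=\mathrm{Re}\sum_{m\ge1}x_my_m^*/m .$$

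For a right-handed layer set $\alpha=-\langle\ln|t|\rangle$ and $c_m=\langle r^m\rangle$, and define $P$ and $S$ by

$$\Big\langle\Big(r+\frac{t^2R}{1-rR}\Big)^m\Big\rangle=c_m+\sum_{j\ge1}P_{mj}R^j,\qquad Sx=Px^* .$$

**Theorem 1.** *For any wavelength, disorder and absorption there is a finite positive measure $\rho$ on $[-1,1)$ such that*

$$\frac1{l_N}=\frac1l+\frac1N\int\frac{1-\chi^N}{(1-\chi)^2}\,d\rho(\chi),\tag3$$

$$\frac1l=\inf_{x\in\mathcal H}\left[\alpha-2(c,x)+(x,(1-S)x)\right].\tag4$$

*In particular, $l_N$ is nondecreasing along even $N$.*

*Proof.* The generating function

$$\sum_{m,j\ge1}\frac{P_{mj}}m w^mR^j=-\Big\langle\ln\Big[1-\frac{t^2wR}{(1-rw)(1-rR)}\Big]\Big\rangle$$

is symmetric in $w$ and $R$, so $S$ is symmetric on $\mathcal H$. The space $\mathcal H$ is dual to the Dirichlet space, whose squared norm is $\sum m|F_m|^2=\pi^{-1}\int_{|z|<1}|F'|^2$. Composition with an injective self-map of the disk cannot increase this integral. Since $P$ is an average of transposes of such compositions, $\|S\|\le1$.

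Let $x_m(n)=\langle R_n^m\rangle$ for a stack whose front layer is right-handed. Removing that layer leaves a stack with the conjugate distribution. Equation (2) therefore gives, with $x(0)=0$,

$$x(n)=c+Sx(n-1),\qquad \Lambda_n-\Lambda_{n-1}=\alpha-(c,x(n-1)).$$

If $\rho$ is the spectral measure of $S$ in the vector $c$, then

$$\Lambda_N=N\alpha-\int\sum_{j=0}^{N-2}(N-1-j)\chi^j\,d\rho .$$

Since $\Lambda_N\ge0$, division by $N$ and passage to the limit give $\int d\rho/(1-\chi)\le\alpha$. The sum under the integral equals $N/(1-\chi)-(1-\chi^N)/(1-\chi)^2$. This proves (3), with $1/l=\alpha-\int d\rho/(1-\chi)$. The spectral theorem turns the last expression into (4). Finally, $(1-|\chi|^N)/N$ is nonincreasing in $N$. ∎

Keeping only $x_1$ in (4) gives

$$\frac1l\le-\langle\ln|t|\rangle-\frac{|\langle r\rangle|^2+\mathrm{Re}(\langle r\rangle^2\langle t^2\rangle^*)}{1-|\langle t^2\rangle|^2}.$$

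The right side is the WSA result of Ref. [2]. In the same truncation $S$ has the eigenvalues $\pm|\langle t^2\rangle|$, which produce the WSA crossover function. Thus the WSA is a one-moment variational bound.

Without loss, $|T_N|^{-2}=(\|\mathsf M_N\|_F^2+2)/4$ for the transfer matrix $\mathsf M_N$, so $1/l$ equals the Lyapunov exponent. The difference between the two reported in Ref. [2] comes from the approximations made there.

### B. Uniform long-wave formula

We now take $\hat\varepsilon=\varepsilon+i\sigma_e$ and $\hat\mu=1+i\sigma_m$, under the following assumptions.

- The variable $\varepsilon>0$ is bounded, has a fixed distribution, and takes at least three values.
- The thickness is independent of $\varepsilon$, with $\langle d\rangle=1$, $\mathrm{Var}\,d=\tau^2$ and $|d-1|\le\min(1/3,K\tau)$ for a fixed $K$.
- The losses are nonrandom, with $0\le\sigma_e,\sigma_m\le1$ and $k\sigma_m\le\sigma_e$.

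The distribution of $d$ and the losses may depend on $k$ in any way. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $K$ and the distribution of $\varepsilon$.

Define $V_1=\mathrm{Var}\,\varepsilon$, $V_2=\min_\beta\mathrm{Var}(\varepsilon^2-\beta\varepsilon)>0$, and

$$\begin{aligned}
&A=\mathrm{Var}(d\varepsilon),\quad B=\tau^2+\frac{k^4V_1}{144},\quad \kappa=\Big(\frac AB\Big)^{1/4},\quad q=\frac{\kappa-1}{\kappa+1},\\
&D_+=k^2\Big(\sqrt{AB}+\tau^2\langle\varepsilon\rangle+\frac{k^2V_1}{12}\Big),\quad
D_-=\frac{k^4}{D_+}\Big[\tau^2(1+\tau^2)V_1+\frac{k^8AV_2}{2025}\Big],\\
&u=\frac{k\sigma_e}\kappa,\quad v=\kappa\Big[k\sigma_m+\frac{k^3\sigma_e(1+2\tau^2)}{12}\Big].
\end{aligned}\tag5$$

Append a real component $x_0$ to each sequence, identifying $\mathcal H$ with $x_0=0$. Introduce the Hermitian forms

$$p_\pm(x,y)=\tfrac12\sum_{m\ge0}(x_m\pm x_{m+1})(y_m\pm y_{m+1})^*,$$

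with $p_\pm(x)=p_\pm(x,x)$, and the quadratic form

$$\mathcal E(x)=\sum_{m\ge1}m\Big(D_+|x_m|^2+\frac{D_-}4|x_{m-1}+x_{m+1}|^2\Big)+u\,p_+(x)+v\,p_-(x).\tag6$$

Let $(\mathcal Nx)_m=mx_m$. On $\mathcal H$ the form lies between $D_+\|\mathcal Nx\|^2$ and a multiple of $\|\mathcal Nx\|^2$. It therefore equals $(x,Lx)$ for a self-adjoint, five-diagonal operator $L\ge D_+$. Let $\gamma$ be the minimum of $\mathcal E$ subject to $x_0=1$, let $\bar x$ be the minimizer, and put $\Delta_m=q^m-\bar x_m$.

**Theorem 2.** *As $k\to0$, uniformly in even $N\ge2$, in the thickness disorder and in the losses,*

$$\boxed{\ \frac1{l_N}=\Big[\gamma+\frac{(\Delta,(1-e^{-NL})\Delta)}N\Big]\big(1+O(k^{1/3})\big).\ }\tag7$$

The proof occupies the next three subsections.

### C. Effective layers

Represent a stack by the state $\mathbf x=(f;1,R,R^2,\dots)$, and an ensemble by the average of such states. The empty stack is $\Omega=(0;1,0,\dots)$. Equation (1) becomes linear, $\dot{\mathbf x}=\xi\mathbf x$, with $x_0$ constant and

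$$\xi x=i(aH_++bH_-)x,\qquad (H_\pm x)_m=m\big[x_m\pm\tfrac12(x_{m-1}+x_{m+1})\big].$$

For $\mathbf x=(f;x)$ and $\mathbf y=(g;y)$ define

$$Q(\mathbf x,\mathbf y)=fy_0+gx_0-(x,y).$$

Summation by parts gives

$$Q(\xi\mathbf x,\mathbf y)=\mathrm{Im}\left[a\,p_+(x,y)+b\,p_-(x,y)\right].\tag8$$

Write $a=a'+ia''$ and $b=b'+ib''$, and split $\xi=X+Z$ into the corresponding lossless and absorbing parts. By (8), the $Q$-adjoint of $\xi$ is $\xi^\dagger=-X+Z$, which is the generator of the left-handed layer. Lossless layers preserve $Q$.

We also use changes of the reference impedance, called *frames*. For $\kappa_1>0$ and $q_1=(\kappa_1-1)/(\kappa_1+1)$, the frame $\kappa_1$ is given by

$$R\to\frac{R+q_1}{1+q_1R},\qquad f\to f+\ln|1+q_1R|-\tfrac12\ln(1-q_1^2).$$

This map preserves $Q$ and replaces $(a,b)$ by $(a/\kappa_1,b\kappa_1)$. As the transpose of composition with a disk automorphism, it is unitary on $\mathcal H$ and preserves rapid decay of sequences. The constructions below can therefore be carried out in any frame.

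Appendix A factors a right-handed layer exactly as $\Psi e^\xi\Psi$. Here $\Psi$ is a nonrandom lossless layer with parameters $O(k)$. **From now on $a,b,\xi$ refer to the effective layer $e^\xi$.** Let $C$ be the covariance matrix of $(a',b')$, and put $w_a=\langle a''\rangle$, $w_b=\langle b''\rangle$. In the vacuum frame,

$$\begin{aligned}
&\langle a'\rangle=\langle b'\rangle=0,\quad a'^2\lesssim C_{aa},\quad b'^2\lesssim C_{bb},\quad 0\le a''\lesssim w_a,\quad0\le b''\lesssim w_b,\\
&C_{aa}=k^2A(1+O(k^2)),\qquad C_{bb}=k^2B(1+O(k^2)),\\
&C_{ab}=k^2(\tau^2\langle\varepsilon\rangle+k^2V_1/12)+O(k^2)\sqrt{C_{aa}C_{bb}},\\
&\det C=D_+\left[D_-(1+O(k^2))+O(k^6\sigma_m)\right],\\
&w_a=\kappa u\,(1+O(k)),\qquad w_b=(v/\kappa)(1+O(k^2)).
\end{aligned}\tag9$$

A left-handed layer factors as $\Psi^{-1}e^{\xi^\dagger}\Psi^{-1}$, so all interior factors $\Psi$ cancel. Take the rear layer right-handed, which does not affect $\Lambda_N$. Let $\mathbf x(n)$ be the mean state after $n$ effective layers, starting from $\omega=\Psi\Omega$. For even $N$,

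$$\Lambda_N=Q(\mathbf x(N),\omega),\qquad Q(\omega,\omega)=0 .\tag{10}$$

### D. Continuum evolution

Let $\mathcal L=\frac12\langle X^2\rangle+\langle Z\rangle$, which is the same for both types of layer. By (8),

$$Q(\mathcal L\mathbf x,\mathbf y)=\mathcal E_0(x,y):=\tfrac12\langle(Xx,Xy)\rangle+\mathrm{Re}\left[w_ap_+(x,y)+w_bp_-(x,y)\right].$$

Solve $\dot{\mathbf y}=\mathcal L\mathbf y$ with $\mathbf y(0)=\omega$, and put $\Lambda^c(t)=Q(\mathbf y(t),\omega)$. Define $L$, $\bar x$, $\gamma$ from $\mathcal E_0$ as in Sec. III B, with $\Delta=y(0)-\bar x$. Then $y(t)=\bar x+e^{-tL}\Delta$, and consequently

$$\Lambda^c(t)=\gamma t+(\Delta,(1-e^{-tL})\Delta),\qquad \int_0^N\mathcal E_0(y(t))\,dt\le\Lambda^c(N).\tag{11}$$

The integrand is nonincreasing. The same construction applies to any form of this type.

**Lemma 1.** *(i) If $|\mathcal E_1(x)-\mathcal E_2(x)|\le\delta\,\mathcal E_2(x)$ for all $x$, with $\delta\le1/2$, then $\Lambda^c_1=\Lambda_2^c(1+O(\delta))$ for a common initial state.*

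*(ii) For $\mathcal E_0$, an initial state with $R=O(k)$ in the vacuum frame gives the same $\Lambda^c(N)$ as $\Omega$, up to a factor $1+O(k)$. For such a state and $N\ge1$, $\mathcal E_0(y(0))\lesssim\Lambda^c(N)$.*

*Proof.* (i) The derivative of $Q(\mathbf y_1(t),\mathbf y_2(N-t))$ is $(\mathcal E_1-\mathcal E_2)(y_1(t),y_2(N-t))$. Integrating and using (11) gives $|\Lambda_1^c-\Lambda^c_2|\le\delta\sqrt{2\Lambda_1^c\Lambda_2^c}$.

(ii) Put $E=k^2+w_a+w_b\lesssim k$. In the vacuum frame all coefficients of $\mathcal E_0$ are $O(E)$. Starting from $\Omega$,

$$\dot\Lambda^c(0)=\tfrac18\mathrm{Var}(a'-b')+\tfrac12(w_a+w_b)\asymp E,\qquad|\ddot\Lambda^c|\le\|L\Delta\|^2\lesssim E^2 .\tag{12}$$

As $\Lambda^c$ increases, $\Lambda^c(N)\gtrsim\min(1,NE)$. Changing the initial state adds to $\Delta$ a vector $h$ with $\|h\|^2\lesssim k^2$ and $(h,Lh)\lesssim k^2E$. Hence $(h,(1-e^{-NL})h)\lesssim k^2\Lambda^c(N)$. The triangle inequality for this seminorm proves the first claim. The second follows from $\mathcal E_0(y(0))\lesssim E$. ∎

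In the frame $(C_{aa}/C_{bb})^{1/4}=\kappa(1+O(k^2))$, the form $\mathcal E_0$ has exactly the shape (6), with $\sqrt{C_{aa}C_{bb}}\pm C_{ab}$ in place of $D_\pm$. By (9), its four coefficients equal those in (5) up to factors $1+O(k)$, apart from a term $O(k^6\sigma_m)$ in $D_-$. That term contributes only $O(k^2)\mathcal E$, because

$$\mathcal E(x)\ge\min(u,v)x_0^2+D_+\sum m|x_m|^2,\qquad\min(u,v)\gtrsim k^3\sigma_m,\quad D_+\gtrsim k^4.$$

The state with $R=q$ in this frame has $R=O(k^2)$ in the vacuum frame. Lemma 1 therefore identifies $\Lambda^c(N)/N$ with the bracket in (7), up to a factor $1+O(k)$.

Keeping only the terms $2D_+|x_2|^2+D_-|1+x_2|^2/4$ in (6) also gives

$$\Lambda^c(N)\gtrsim N\min(D_+,D_-)\gtrsim Nk^8.\tag{13}$$

### E. Comparison with the discrete stack

Set $\vartheta=k^{1/3}$. Appendix B proves the following.

**Lemma 2.** *There are a frame and an integer $M$, bounded by a power of $1/k$, such that in this frame*

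$$M(|a'|+|b'|)\lesssim\vartheta,\qquad M(a''+b'')\lesssim\vartheta^2 .\tag{14}$$

*For every fixed $j$, the part of $\mathcal N^jy(t)$ with $m>M$ is smaller in norm than any power of $k$, uniformly in $t$.*

We work in this frame. Let $\|\cdot\|_J$ be the norm truncated to $m\le J$, and define

$$e_J(x)^2=\|Xx\|_J^2+\sum_{m=0}^J\big(a''|x_m+x_{m+1}|^2+b''|x_m-x_{m+1}|^2\big),\qquad E_J^2=\langle e_J^2\rangle .$$

Thus $E_\infty^2=2\mathcal E_0$. For $J\lesssim M$, Eq. (14) and the formula for $H_\pm$ give

$$e_J(h)\lesssim\vartheta\|h\|_{J+1}\ \ (h_0=0),\qquad\|Zx\|_J\lesssim\vartheta e_J(x),\qquad\|\xi^jx\|_J\lesssim\vartheta^{j-1}e_{J+j}(x).\tag{15}$$

The third bound follows from the first two, and it holds for $\xi^\dagger$ as well.

Now let $x=x(n)$, and suppose that the next layer is right-handed; the other case is identical. Since the layer is passive, all components of $e^{s\xi}x$ have modulus at most one, so $e_J(e^{s\xi}x)\lesssim\vartheta$. Taylor's formula with remainder of order 30 yields

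$$\|(e^{s\xi}-1-sX)x\|_J\lesssim\vartheta e_{J+30}(x)+k^{10},\qquad0\le s\le1 .\tag{16}$$

*Energy bound.* Let $G_n$ be the increment of $Q(\mathbf x(n),\mathbf x(n))$ across this layer. By (8),

$$G_n=\big\langle\|e^\xi x-\langle e^\xi\rangle x\|^2\big\rangle+2\Big\langle\int_0^1(a''p_++b''p_-)(e^{s\xi}x)\,ds\Big\rangle .$$

By (10),

$$\sum_{n<N}G_n=2\Lambda_N-\|x(N)-x(0)\|^2\le2\Lambda_N.$$

Truncate the nonnegative sums in $G_n$ at $J$, and use $\langle X\rangle=0$ together with (15) and (16). This gives

$$E_J(x)\lesssim G_n^{1/2}+\vartheta E_{J+31}(x)+k^{10}.$$

Iterating 30 times gives $E_J(x)\lesssim G_n^{1/2}+k^{10}$. With $J=M+31$ from now on,

$$\sum_{n<N}E_J(x(n))^2\lesssim\Lambda_N+Nk^{20}.\tag{17}$$

*Error of one step.* The quantity $Q(\mathbf x(n),\mathbf y(N-n))$ equals $\Lambda^c(N)$ at $n=0$ and $\Lambda_N$ at $n=N$. With $t=N-n-1$, its increment is

$$Q\big((\langle e^\xi\rangle-1-\mathcal L)\mathbf x,\mathbf y(t)\big)-\int_0^1\mathcal E_0\big(x,y(t+s)-y(t)\big)\,ds .\tag{18}$$

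By Lemma 2 and $|x_m|\le1$, we may truncate $y$ at $M$ at a cost $O(k^{10})$.

Expand $e^\xi$ in the first term. The first order cancels against $\langle Z\rangle$. The second order, and the orders $j\ge3$, are

$$Q((\xi^2-X^2)\mathbf x,\mathbf y)=(Zx,Xy)-(\xi x,Zy),\qquad Q(\xi^j\mathbf x,\mathbf y)=-(\xi^{j-1}x,\xi^\dagger y).$$

By (15), each of these is $O(\vartheta e_J(x)e_\infty(y))$ for $j<30$. The averaged Taylor remainder is $O(k^{10})$.

In the second term of (18), $h=y(t+s)-y(t)$ lies in $\mathcal H$. Because $e^{-tL}$ is a contraction,

$$\|h\|\le\|\dot y(t)\|\lesssim\vartheta\,\mathcal E_0(y(t))^{1/2}+k^{10}.$$

By (15), $|\mathcal E_0(x,h)|\lesssim\vartheta E_J(x)\|h\|+k^{10}$. Hence the whole of (18) is

$$O\big(\vartheta E_J(x(n))\,\mathcal E_0(y(t))^{1/2}+k^{10}\big).$$

Equation (11) and Lemma 1(ii) give $\sum_{t=0}^{N-1}\mathcal E_0(y(t))\lesssim\Lambda^c(N)$. Summing (18) and using (17), we obtain

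$$|\Lambda_N-\Lambda^c(N)|\lesssim\vartheta\sqrt{(\Lambda_N+Nk^{20})\Lambda^c(N)}+Nk^{10}.$$

Together with (13), this gives $\Lambda_N=\Lambda^c(N)(1+O(\vartheta))$ and proves Theorem 2. ∎

## IV. Limiting regimes

### A. Refractive-index disorder

For $\tau=0$, Eq. (5) becomes

$$\kappa=\frac{\sqrt{12}}k,\quad D_+=\frac{k^4V_1}6,\quad\gamma_0:=\frac{D_-}4=\frac{k^8V_2}{1350},\quad u=\frac{k^2\sigma_e}{\sqrt{12}},\quad v=u+\sqrt{12}\,\sigma_m .$$

The $D_-$ term of (6) differs from $\gamma_0x_0^2$ by

$$O\Big(D_-\big[|x_0x_2|+\sum m|x_m|^2\big]\Big)=O(k^2)\,\mathcal E(x).$$

By Lemma 1(i) we may replace it with $\gamma_0x_0^2$. Below, $\simeq$ means equality up to a uniform factor $1+O(k^{1/3})$.

If $\sigma_m=0$, then $u=v$, $\bar x_m=0$ for $m\ge1$, and $L$ is diagonal. For all even $N$,

$$\frac1{l_N}\simeq\frac{k^8V_2}{1350}+\frac{k^2\sigma_e}{\sqrt{12}}+\frac1N\sum_{m\ge1}\frac{q^{2m}}m\Big\{1-\exp\Big[-N\Big(\frac{k^4V_1m^2}6+\frac{k^2\sigma_em}{\sqrt3}\Big)\Big]\Big\}.\tag{19}$$

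The first term is the $\lambda^8$ law of Ref. [5], since $V_2$ is of fourth order in weak disorder. The sum is the finite-size contribution. It involves about $1/k$ moments, each with its own crossover length, which is why a one-moment theory fails.

Without loss, (19) has four regimes:

| Stack length | $-\langle\ln\lvert T_N\rvert\rangle$ |
|---|---|
| $N\ll k^{-2}$ | $Nk^2V_1/8$ |
| $k^{-2}\ll N\ll k^{-4}$ | $\frac12\ln(Nk^2)+O(1)$ |
| $k^{-4}\ll N\ll k^{-8}$ | $\ln(\sqrt3/2k)+o(1)$ |
| $N\gg k^{-8}\ln(1/k)$ | $Nk^8V_2/1350$ |

The third line follows from $\sum q^{2m}/m=-\ln(1-q^2)$. On this plateau the typical transmission is independent of both the stack length and the disorder distribution.

At fixed $N$, the ratio $l_N/N$ thus varies only logarithmically for $N^{1/8}\ll\lambda\ll N^{1/2}$. This is consistent with the crossover seen in Ref. [2], which was several decades wide and broadened with $N$.

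### B. Effects of losses

Keep $\tau=0$ and let $\sigma_m>0$. The minimizer satisfies

$$(D_+m+u+v)\bar x_m=\tfrac12(v-u)(\bar x_{m-1}+\bar x_{m+1}).$$

This is the Bessel recurrence. Its decaying solution is $\bar x_m=J_{\nu+m}(\eta)/J_\nu(\eta)$, where

$$\eta=\frac{v-u}{D_+}=\frac{12\sqrt3\,\sigma_m}{k^4V_1},\qquad\nu=\frac{v+u}{D_+}=\eta+\frac{2\sqrt3\,\sigma_e}{k^2V_1}.$$

The minimum is $\gamma_0+\frac12[u(1+\bar x_1)+v(1-\bar x_1)]$. Since (7) is uniform in $N$, the identity $\eta J_\nu'=\nu J_\nu-\eta J_{\nu+1}$ gives

$$\boxed{\ \frac1l\simeq\frac{k^8V_2}{1350}+\frac{k^4V_1}{12}\,\frac{\eta J_\nu'(\eta)}{J_\nu(\eta)}.\ }\tag{20}$$

The Bessel ratio is an absorbing counterpart of the continuum solution for "distance disorder" in Ref. [8].

For $\sigma_e=\sigma_m=\sigma$, the small-argument, turning-point and large-order asymptotics of $J_\nu$ [13] give the following leading terms:

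| Loss | $1/l$ | Growth of $l$ |
|---|---|---|
| $\sigma\ll k^8$ | $k^8V_2/1350$ | $\lambda^8$ |
| $k^8\ll\sigma\ll k^4$ | $\sqrt3\,\sigma$ | $\lambda^0$ |
| $k^4\ll\sigma\ll k$ | $\frac{\Gamma(2/3)}{\Gamma(1/3)}\left(\frac32V_1\sigma^2k^4\right)^{1/3}$ | $\lambda^{4/3}$ |
| $k\ll\sigma\le1$ | $k\sigma$ | $\lambda$ |

The additive rule predicts $\gamma_0+k\sigma$ throughout. In the second regime it underestimates the attenuation by the factor $\sqrt3/k$. For purely electric loss it errs in the opposite direction, since (19) gives $k^2\sigma_e/\sqrt{12}$ in place of $k\sigma_e/2$.

Thickness disorder does not restore the rule. Let $\sigma_m=0$ and $k\le\sigma_e$, and evaluate $\mathcal E_0$ at $x=(1,0,\dots)$ in the frame $\kappa_1=(\sigma_e/k)^{1/3}$. For every admissible $\tau$ this gives

$$1/l\lesssim k^2\kappa_1^2+k\sigma_e/\kappa_1+k^3\sigma_e\kappa_1\lesssim k^{4/3}\sigma_e^{2/3},$$

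which is much smaller than $k\sigma_e$ when $k\ll\sigma_e$. Addition does hold in the ballistic limit, by (12).

## V. Conclusions

Left–right symmetry makes the averaged transfer operator of an M-stack self-adjoint, even with absorption. This yields the exact crossover formula (3) and identifies the WSA as its one-moment truncation.

At long waves, Eq. (7) gives the transmission length with vanishing relative error in the ballistic, crossover, localized and absorbing regimes. For index disorder it reduces to (19) and (20). These formulas show a transmission plateau and nonadditive attenuation laws that the WSA does not describe.

Theorem 2 assumes normal incidence and the same nonrandom losses in both types of layer. We do not claim that the exponent $1/3$ is optimal.

## Appendix A: Parameters of the effective layer

In the variable $i(1-R)/(1+R)$, a layer acts through the matrix $\exp Y(a,b)$, where $Y=\begin{pmatrix}0&a\\-b&0\end{pmatrix}$. Let $(\hat a,\hat b)=kd(\hat\varepsilon,\hat\mu)$, and let $\Psi$ have real parameters $(a_0/2,b_0/2)$ of order $k$. The matrix

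$$e^{-Y(a_0,b_0)/2}\,e^{Y(\hat a,\hat b)}\,e^{-Y(a_0,b_0)/2}$$

is near the identity, is unimodular, and has equal diagonal entries. It therefore equals $\exp Y(a,b)$, where $a,b$ are power series in $\hat a,\hat b,a_0,b_0$ with real coefficients.

Put $\delta a=\hat a-a_0$, $\delta b=\hat b-b_0$ and $W=b_0\delta a-a_0\delta b$. The symmetric Campbell–Hausdorff formula gives

$$a=\delta a-\tfrac1{12}W(a_0+2\delta a)+O(k^5),\qquad b=\delta b+\tfrac1{12}W(b_0+2\delta b)+O(k^5).$$

By the implicit function theorem we can choose $a_0=k\langle\varepsilon\rangle+O(k^3)$ and $b_0=k+O(k^3)$ so that $\langle a'\rangle=\langle b'\rangle=0$.

We need one fifth-order coefficient. By covariance under frame changes, only odd orders occur, and the fifth-order part of $b$ is homogeneous of degree two in $(\hat a,a_0)$. For $a_0=0$ and $\hat b=b_0$, the lower left entry of the product is

$$-b_0\Big[\Big(1-\frac z4\Big)\frac{\sin\sqrt z}{\sqrt z}-\cos\sqrt z\Big]=-b_0\Big(\frac z{12}+\frac{z^2}{120}+\dots\Big),\qquad z=\hat ab_0 .$$

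So the coefficient of $\hat a^2$ in $b$ at $\hat b=b_0$ is $b_0^3/120$, while that in $a$ is $-b_0/6$ to leading order. Using $\frac1{120}+\frac1{72}=\frac1{45}$, we find

$$\begin{aligned}
a'/k&=d\varepsilon-\langle\varepsilon\rangle+O(k^2),\\
b'/k&=d-1+k^2(\varepsilon-\langle\varepsilon\rangle)/12+O(k^2\tau+k^4),\\
b'/k-ka'/12&=d-1+k^4\varepsilon^2/45+c_0+c_1k^4\varepsilon+O(k^2\tau+k^6+k^4\sigma_m),
\end{aligned}$$

with nonrandom bounded $c_0,c_1$. The first two lines give the entries of $C$ and the bounds on $a',b'$ in (9).

Next, $\det C=k^2C_{aa}\ell^2$, where $\ell$ is the root-mean-square distance from $b'/k$ to the span of $1$ and $a'$. The residual of $\varepsilon^2$ after linear regression on $\varepsilon$ has variance $V_2$ and is uncorrelated with $d$ and $d\varepsilon$. The third line therefore gives

$$\ell=\Big[\tau^2-\frac{\tau^4\langle\varepsilon\rangle^2}A+\frac{k^8V_2}{2025}\Big]^{1/2}+O\big(k^2(\tau+k^4)+k^4\sigma_m\big).$$

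Since $A-\tau^2\langle\varepsilon\rangle^2=(1+\tau^2)V_1$ and $D_+\asymp k^2(\tau+k^2)$, this is the determinant estimate in (9).

Finally, integrating the derivatives of $a,b$ along the imaginary directions gives

$$a''=kd\left[\sigma_e(1+O(k^2))+O(k^2\sigma_m)\right],$$

$$b''=kd\left[\sigma_m(1+O(k^2))+k^2\sigma_e\big(\tfrac{2d-1}{12}+O(k^2)\big)\right].$$

The conditions $k\sigma_m\le\sigma_e$ and $d\ge2/3$ now give the remaining assertions of (9).

## Appendix B: Proof of Lemma 2

With $C$ and $w$ taken in the vacuum frame, put

$$h_a=C_{aa}/\kappa_1^2+w_a/\kappa_1,\qquad h_b=C_{bb}\kappa_1^2+w_b\kappa_1 .$$

Choose the unique $\kappa_1$ for which $h_a=\kappa_1h_b$. Let $h_+$ and $h_-$ be the larger and smaller of $h_a,h_b$, and let $M_0=h_+/h_-=\max(\kappa_1,1/\kappa_1)$.

If $\kappa_1\ge1$, then

$$C_{bb}\kappa_1^4+w_b\kappa_1^3=C_{aa}/\kappa_1+w_a\lesssim k .$$

In the frame $\kappa_1$ this implies $M_0(|a'|+|b'|)\lesssim k^{1/2}$ and $M_0(a''+b'')\lesssim k$. Also $M_0^4\lesssim k^{-5}$, because $C_{bb}\gtrsim k^6$. The case $\kappa_1<1$ follows by exchanging $a$ and $b$. Thus $M=\lceil M_0k^{-1/6}\rceil$ satisfies (14).

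We now work in the frame $\kappa_1$, with $L$ the operator of $\mathcal E_0$. On $\mathcal H$ we have $H_\pm\ge0$, $H_++H_-=2\mathcal N$, and

$$(H_+x,H_-x)=\sum_m m\big(|x_m|^2-\tfrac14|x_{m-1}+x_{m+1}|^2\big)\ge0 .$$

By (9), $C_{ab}\ge-\frac12\sqrt{C_{aa}C_{bb}}$. Hence

$$\langle\|Xx\|^2\rangle\ge\tfrac12\big(C_{aa}\|H_+x\|^2+C_{bb}\|H_-x\|^2\big).$$

Together with $H_\pm^2\ge H_\pm-\frac14$, this gives

$$L\ge\tfrac12h_-\mathcal N-\tfrac18h_+ .\tag{21}$$

Fix an integer $p\ge1$ and let $z=\mathcal N^py$. Constants may now depend on $p$. The operators $\mathcal N^pH_\pm\mathcal N^{-p}-H_\pm$ have bounded entries on two diagonals, and so are bounded. Thus $\mathcal N^pX\mathcal N^{-p}=X+F$ with $\langle\|F\|^2\rangle\lesssim h_+$. Since $X$ is skew on $\mathcal H$,

$$-(z,(X+F)^2z)=((X-F^{\mathsf T})z,(X+F)z)\ge\tfrac12\|Xz\|^2-\mathrm{const}\,\|F\|^2\|z\|^2 .$$

The component $y_0=1$ supplies a source of norm $O(h_+)$. Using (21), we obtain

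$$\frac12\frac d{dt}\|z\|^2\le h_+\Big[-\frac{(z,\mathcal Nz)}{4M_0}+c_p(\|z\|^2+1)\Big]\le h_+\Big[-\|z\|^2+c_p'\big(M_0^{2p}\|y\|^2+1\big)\Big].$$

The last step splits the sum at $m=4(c_p+1)M_0$.

The initial amplitude satisfies $1-|R|\gtrsim1/M_0$, so $\|z(0)\|\lesssim M_0^p$. Moreover, $L\gtrsim k^4$ and $(\Delta,L\Delta)\le\mathcal E_0(y(0))\lesssim k$. Hence $\|y(t)\|\le\|y(0)\|+\|\Delta\|\lesssim k^{-2}$, and

$$\sup_t\|\mathcal N^py(t)\|\lesssim k^{-2}M_0^p .$$

These estimates hold unchanged for all sufficiently large finite truncations of $L$. Such truncations commute with $\mathcal N$, and passing to the limit justifies the calculation.

For $p\ge j$, the part of $\mathcal N^jy$ beyond $M$ has norm $O(M^jk^{p/6-2})$. As $p$ is arbitrary, the lemma follows. ∎
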